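# Validity of the modified KdV approximation for localized patterns on nonzero backgrounds in the FPUT lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several localized solutions of the modified KdV (mKdV) equation on nonzero backgrounds were recently observed numerically in the β-FPUT lattice. We prove error estimates, uniform over the infinite lattice, for a class that contains them all: the bounded $N$-fold Darboux transforms of constant, dnoidal, snoidal and cnoidal waves. For waves of amplitude $\epsilon$, the error is $O(\epsilon^3)$ on the mKdV time scale $t\sim\epsilon^{-3}$. On the first three backgrounds the approximation remains valid up to $t\sim\epsilon^{-3-1/(8N+16)}$. On the cnoidal background the time of validity is only logarithmically longer than the mKdV scale, and we find the exact exponent of the worst-case error.

## I. Introduction

Rogue waves and breathers live on a background that does not decay at infinity. The mKdV equation has many explicit solutions of this kind. They include rational solutions on a constant background [2,3], solitons on dnoidal and rogue waves on cnoidal backgrounds [4], and dark breathers on snoidal backgrounds [5]. Yang, Sun, Liu and Kevrekidis [1] derived mKdV formally from the Fermi–Pasta–Ulam–Tsingou (FPUT) lattice and found numerically that these patterns are reproduced there. On periodic backgrounds, boundary effects confined their comparisons to short times.

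The rigorous theory of long waves in this lattice goes back to Schneider and Wayne [6], who justified KdV for decaying data. Khan and Pelinovsky [7] reached times $\epsilon^{-3}|\log\epsilon|$ for generalized KdV equations. Koch and Liu [9] and Hong and Jang [10] recently obtained such times for KdV at low regularity. The closest result to ours is that of Norton and Wayne [8], who reach the same logarithmic times for defocusing mKdV profiles with limits at infinity. Results for all times are known near solitary waves [11]. None of these works covers a localized pattern on an oscillating background.

We prove one estimate that covers every pattern in [1], with the initial conditions used there. Let $T=\epsilon^3t/24$ be the slow time.

* On constant, dnoidal and snoidal backgrounds, the error is $O(\epsilon^3(1+|T|)^{8N+10})$ for $|T|\le c_1\epsilon^{-1/(8N+16)}$. The logarithmic gain of earlier work thus becomes a power of $\epsilon$.
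* For rational solutions, polynomial growth of the worst-case error does occur, with an exponent that increases linearly with the order.
* On a cnoidal background with instability rate $\Lambda$, the worst-case error at $T=s|\log\epsilon|$ is $\epsilon^{3-s\Lambda+o(1)}$ for all $0<s<2/\Lambda$.

The lattice energy estimate loses a factor $e^{C|T|}$. We compensate by constructing an approximate solution with exponentially small residual, which requires a bound for the linearized mKdV flow on non-decaying functions. The energy method follows [6,8]. Squared-eigenfunction expansions are due, for decaying potentials, to Kaup and Sachs [12]. Iteration in shrinking complex strips is Neishtadt's device [13], and phase corrections for counter-propagating waves appear in [14].

Section II introduces the model and the class of patterns, and Sec. III proves the general estimate. Sections IV and V treat homogeneous and periodic backgrounds, and Sec. VI lists open questions. The linear bound is proved in Appendix A.

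## II. Model description and theoretical setup

After rescaling time and strain, the β-FPUT lattice of [1] with $K_2>0$ and $\kappa=\operatorname{sign}K_4=\pm1$ reads
$$\ddot y_n=W'(y_{n+1})-2W'(y_n)+W'(y_{n-1}),\qquad W(y)=\tfrac12y^2+\tfrac{\kappa}{24}y^4.\tag{1}$$
The ansatz $y_n\approx\epsilon Y(X,T)$, with $X=\epsilon(n-t)$ and $T=\epsilon^3t/24$, leads to
$$Y_T+6\kappa Y^2Y_X+Y_{XXX}=0.\tag{2}$$
Its Lax pair is $\psi_X=U_Y\psi$, $\psi_T=V_Y\psi$, where, with $Y^\flat=4\zeta^2Y+2\kappa Y^3+Y_{XX}$,
$$U_Y=\begin{pmatrix}\zeta&Y\\-\kappa Y&-\zeta\end{pmatrix},\qquad V_Y=\begin{pmatrix}-4\zeta^3-2\kappa\zeta Y^2&-Y^\flat-2\zeta Y_X\\ \kappa(Y^\flat-2\zeta Y_X)&4\zeta^3+2\kappa\zeta Y^2\end{pmatrix}.$$
Put $q=6\kappa Y^2$. Direct differentiation shows that $a=\psi_1^2-\kappa\psi_2^2$ and $b=\psi_1^2+\kappa\psi_2^2$ satisfy
$$a_X=2\zeta b+4Y\psi_1\psi_2,\qquad b_X=2\zeta a,\qquad b_T+qb_X+b_{XXX}=0.\tag{3}$$
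Hence $a$ solves the linearized equation
$$v_T+(qv)_X+v_{XXX}=0.\tag{4}$$

The backgrounds are the following traveling waves $f(\xi)$, $\xi=X-cT$, and their translates. Here $0<k<1$ and $k'=\sqrt{1-k^2}$. In the first row we also allow $k=0$, which gives $f=1$.

| $f$ | $\kappa$ | $c$ | $R(\zeta)$ |
|---|---|---|---|
| $\operatorname{dn}\xi$ | $1$ | $2-k^2$ | $(4\zeta^2-(1+k')^2)(4\zeta^2-(1-k')^2)$ |
| $k\operatorname{sn}\xi$ | $-1$ | $-1-k^2$ | $(4\zeta^2+(1+k)^2)(4\zeta^2+(1-k)^2)$ |
| $k\operatorname{cn}\xi$ | $1$ | $2k^2-1$ | $(4\zeta^2-(k+ik')^2)(4\zeta^2-(k-ik')^2)$ |

In each case $V_f+cU_f=\zeta M$, where
$$M=\begin{pmatrix}c-4\zeta^2-2\kappa f^2&-4\zeta f-2f'\\ \kappa(4\zeta f-2f')&4\zeta^2+2\kappa f^2-c\end{pmatrix},\qquad M_\xi=[U_f,M],\qquad M^2=R(\zeta)I.$$
The Lax spectrum $\Sigma$ is the set of $\zeta$ for which $\psi_X=U_f\psi$ has a bounded nonzero solution. The growth rate of the background is
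$$\Lambda=2\max_{\zeta\in\Sigma}\big|\operatorname{Re}\,\zeta\sqrt{R(\zeta)}\big|.$$
We use three known facts.

* For the dnoidal wave, $\Sigma=i\mathbb R\cup\{\zeta\in\mathbb R:R\le0\}$ [15]. Hence $\Lambda=0$.
* For the snoidal wave, $\Sigma=\{\zeta\in i\mathbb R:R\ge0\}$ [5, Proposition 1]. Hence $\Lambda=0$.
* For the cnoidal wave, $\Lambda>0$ [15].

**Definition.** A real smooth solution $Y$ of (2) is a *dressing of degree $N$* of $f$ if there is a matrix polynomial $D=\zeta^NI+D_1\zeta^{N-1}+\dots+D_N$, with smooth coefficients bounded on $\mathbb R^2$, such that
$$D_X=U_YD-DU_f,\qquad D_T=V_YD-DV_f.\tag{5}$$

For $\kappa=1$, an elementary Darboux matrix has the form $(\zeta-\zeta_1)\mathsf P+(\zeta+\bar\zeta_1)(I-\mathsf P)$, where $\mathsf P$ is an orthogonal projector. Products of $N$ such factors have coefficients bounded in terms of the spectral parameters alone, and so do their confluent limits. Thus every real $N$-fold Darboux transform of a focusing background, degenerate or not, is a dressing. The defocusing example is treated in Sec. V A.

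Since the Lax matrices are traceless, $\det D$ does not depend on $X$ or $T$. Comparing powers of $\zeta$ in (5) gives
$$Y=f-2(D_1)_{12},\qquad \partial_X(D_1)_{11}=\tfrac\kappa2(f^2-Y^2).\tag{6}$$
After $Y$ is eliminated, the first equation in (5) becomes a closed polynomial system of ODEs for $D_1,\dots,D_N$. Cauchy's existence theorem, applied at every real point, extends $D$ and $Y$ to holomorphic functions on a strip $|\operatorname{Im}X|<3\sigma_0\le1$, bounded uniformly in $T$.

We write $\|g\|_\sigma$ for the supremum of a holomorphic function on $|\operatorname{Im}X|<\sigma$. Such a function is called real if it is real on $\mathbb R$.

**Lemma 1.** *Let $Y$ be a dressing of degree $N$, and let $0<d<\sigma\le\sigma_0$. Equation (4) has a solution operator $S(T,T')$, preserving reality, with $S(T',T')g=g$ and*
$$\|S(T,T')g\|_{\sigma-d}\le Cd^{-3}(1+|T-T'|)^{8N+7}e^{\Lambda|T-T'|}\|g\|_\sigma .$$
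*The equation $v_T=v_{XXX}$ has such an operator with the bound $Cd^{-3}(1+|T-T'|)$.*

## III. Initial conditions and the error estimate

### A. Statement

Fix $0<\sigma\le\sigma_0$. We call the initial data
$$y_n(0)=\epsilon Z_0(\epsilon n),\qquad \dot y_n(0)=-\epsilon^2Z_1'(\epsilon n)$$
*$\delta$-admissible* if $Z_0$ and $Z_1$ are real and
$$\|Z_0-Y(\cdot,0)\|_\sigma+\|Z_1-Y(\cdot,0)\|_\sigma\le\delta.$$
The initialization in [1] is
$$Z_0=Y,\qquad Z_1=Y+\tfrac{\epsilon^2}{24}(Y_{XX}+2\kappa Y^3),$$
which is $C_0\epsilon^2$-admissible for some $C_0\ge1$. A time translate of a dressing is a dressing, so starting at $t=0$ is no restriction.

**Theorem 1.** *Let $Y$ be a dressing of degree $N$, and set $\nu=8N+10$. There are $C,c_0>0$, depending only on $Y$ and $\sigma$, with the following property. Let $0<\epsilon^2\le\delta$, $T\in\mathbb R$ and $\tau=1+|T|$, and suppose that*
$$\delta\,e^{\Lambda|T|}\,\tau^{2\nu}(\tau+|\log\epsilon|)^{12}\le c_0.\tag{7}$$
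*Then the solution of (1) with $\delta$-admissible data exists in $\ell^\infty(\mathbb Z)$ up to time $t=24T/\epsilon^3$, and*
$$\sup_{n\in\mathbb Z}|y_n(t)-\epsilon Y(\epsilon(n-t),T)|\le C\epsilon\,\delta\,\tau^\nu e^{\Lambda|T|}.\tag{8}$$

Let $\operatorname{Err}(\epsilon,T)$ denote the supremum of the left side of (8) over all $C_0\epsilon^2$-admissible data. Since $2\nu+12=16N+32$, we obtain the following.

**Corollary 1.** *On constant, dnoidal and snoidal backgrounds there is $c_1>0$ such that, for small $\epsilon$ and all $|T|\le c_1\epsilon^{-1/(8N+16)}$,*
$$\operatorname{Err}(\epsilon,T)\le C\epsilon^3(1+|T|)^{8N+10}\le C'\epsilon^2 .$$

We prove Theorem 1 on an interval $0\le T\le T_1$, with $\tau=1+T_1$. Negative times are handled in the same way. Put $h=\epsilon^2$, $\mu=48/h$ and
$$[g]_\sigma=\sup_{0\le T\le T_1}e^{-\Lambda T}\|g(T)\|_\sigma .$$

### B. Right- and left-moving components

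Write (1) as
$$\dot y_n=z_{n+1/2}-z_{n-1/2},\qquad \dot z_{n+1/2}=W'(y_{n+1})-W'(y_n),\tag{9}$$
and seek approximate solutions of the form
$$y^a_n=\epsilon(r+\ell)(\epsilon(n-t),T),\qquad z^a_{n+1/2}=-\epsilon(r-\ell)(\epsilon(n+\tfrac12-t),T).$$
Let $Ag$ be the average of $g$ over $[X-\epsilon/2,X+\epsilon/2]$, and let $B=24(A-1)/h$. Taylor's formula gives
$$\|(A-1)g\|_\sigma\le Ch\|g''\|_\sigma,\qquad \|Bg-g''\|_\sigma\le Ch\|g''''\|_\sigma .$$
Define $E=(E_1,E_2,E_3,E_4)$ by
$$\begin{aligned}E_1&=r_T+\partial_X\big(Br+2\kappa A(r+\ell)^3\big),& E_3&=(r+\ell)|_{T=0}-Z_0,\\ E_2&=\ell_T-\mu\ell_X-\partial_X\big(B\ell+2\kappa A(r+\ell)^3\big),& E_4&=A(r-\ell)|_{T=0}-Z_1.\end{aligned}$$
The residuals of the two equations (9) are exactly $\frac{\epsilon^4}{24}(E_1+E_2)$ and $-\frac{\epsilon^4}{24}(E_1-E_2)$. The initial mismatches in $y_n$ and in $z_{n+1/2}-z_{n-1/2}$ have sizes $\epsilon|E_3|$ and $\epsilon^2|E_4'|$.

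For $\mathbf r_0=(Y,-\kappa hY^3/24)$, Eq. (2) gives $[E(\mathbf r_0)]_\sigma\le C\delta$. With $\mathbf u=(u,w)$, write
$$E(\mathbf r_0+\mathbf u)=E(\mathbf r_0)+L\mathbf u+\mathcal N(\mathbf u),$$
where
$$\begin{aligned}L_1\mathbf u&=u_T+u_{XXX}+(q(u+w))_X,& L_3\mathbf u&=(u+w)|_{T=0},\\ L_2\mathbf u&=w_T-\mu w_X-w_{XXX}-(q(u+w))_X,& L_4\mathbf u&=(u-w)|_{T=0}.\end{aligned}$$
The remainder $\mathcal N$ contains no time derivative and at most five space derivatives. If $\mathbf u$ and $\mathbf u'$ are bounded by $\beta\le1$ on a strip of half-width $s\le\sigma$, Cauchy's estimates give
$$[\mathcal N(\mathbf u)-\mathcal N(\mathbf u')]_{s-d}\le Cd^{-5}(h+\beta)[\mathbf u-\mathbf u']_s.\tag{10}$$

### C. An approximate inverse

**Lemma 2.** *Let $0<d<s\le\sigma$, with $h\tau/d$ sufficiently small. For real $F=(F_1,\dots,F_4)$ there is a real $\mathbf u=\mathcal SF$ such that*
$$[\mathbf u]_{s-d}\le C\tau^\nu d^{-7}[F]_s,\qquad [L\mathbf u-F]_{s-d}\le Ch\tau^\nu d^{-10}[F]_s .$$

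*Proof.* Normalize $[F]_s=1$. Each of the finitely many operations below uses a fixed fraction of the allowed loss $d$.

We begin with the left-moving component. Set
$$\varphi(X,T)=\int_0^Tq(X+\mu(T-T'),T')\,dT',\qquad \Theta=X+\mu T+\varphi .$$
Then $\varphi_T-\mu\varphi_X=q$. Integration along the characteristic gives
$$\mu\varphi_X=q(X+\mu T,0)-q(X,T)+\int_0^Tq_T(X+\mu(T-T'),T')\,dT'.$$
So $\varphi_X$ and its first three $X$-derivatives are $O(h\tau)$, and
$$\Theta_T-(\mu+q)\Theta_X=-q\varphi_X=O(h\tau).$$
The map $\Theta(\cdot,T)$ is real and satisfies $\Theta_X=1+O(h\tau)$. It is therefore injective on the strip, and both it and its inverse change $\operatorname{Im}X$ by $O(h\tau)$.

Use Lemma 1 and Duhamel's formula to solve
$$\Omega_T-\Omega_{XXX}=F_2\circ\Theta^{-1},\qquad \Omega|_{T=0}=\tfrac12(F_3-F_4).$$
Put $w_0=\Theta_X\,(\Omega\circ\Theta)$. Both $\Omega$ and $w_0$ are $O(\tau^2d^{-3})$, and
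$$\partial_Tw_0-((\mu+q)w_0)_X=\Theta_X\,(\Omega_T\circ\Theta)-\partial_X\big(q\varphi_X\,(\Omega\circ\Theta)\big).$$
It follows that
$$\partial_Tw_0-((\mu+q)w_0)_X-\partial_X^3w_0=F_2+O(h\tau^3d^{-6}).$$

Next define the right-moving component by
$$u=\tfrac12S(T,0)(F_3+F_4)+\int_0^TS(T,T')\big(F_1-(qw_0)_X\big)(T')\,dT'.$$
Then $L_1(u,w_0)=F_1$, and Lemma 1 gives
$$u=O(\tau^{8N+8}d^{-3}\cdot\tau^2d^{-4})=O(\tau^\nu d^{-7}).$$
By the equation, $u_T=O(\tau^\nu d^{-10})$.

Finally, take $w=w_0-qu/\mu$. The correction cancels the term $-(qu)_X$ in $L_2$. Its other contributions are
$$-\mu^{-1}(q^2u)_X,\qquad -\mu^{-1}\big((qu)_T-(qu)_{XXX}-(q^2u)_X\big),\qquad \mp\mu^{-1}qu|_{T=0},$$
to $L_1$, $L_2$ and $L_{3,4}$, respectively. All are $O(h\tau^\nu d^{-10})$. ∎

### D. Making the residual exponentially small

Define $\mathbf u_0=0$, $e_j=E(\mathbf r_0+\mathbf u_j)$ and $\mathbf u_{j+1}=\mathbf u_j-\mathcal Se_j$. Then
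$$e_{j+1}=(e_j-L\mathcal Se_j)+\mathcal N(\mathbf u_{j+1})-\mathcal N(\mathbf u_j).$$
While the iterates are bounded by $\beta$, Lemma 2 and (10) give
$$[\mathbf u_{j+1}-\mathbf u_j]_{s-d}\le C\tau^\nu d^{-7}[e_j]_s,\qquad [e_{j+1}]_{s-2d}\le C\tau^\nu d^{-12}(h+\beta)[e_j]_s.\tag{11}$$

Take $2d=\sigma/4$ in the first step. For a suitable $C_1\ge1$ and $\beta=C_1\delta\tau^\nu e^{\Lambda T_1}$, we get
$$[\mathbf u_1]_{3\sigma/4}\le\tfrac12C_1\delta\tau^\nu,\qquad [e_1]_{3\sigma/4}\le C\tau^\nu\beta\delta.\tag{12}$$

Now perform $n_*=\lceil C_2(\tau+|\log\epsilon|)\rceil$ further steps with $2d=\sigma/(4n_*)$. The constant $C_2$ is fixed in Sec. III E, and $c_0$ is chosen after it. By (7), the quantities $\tau^\nu n_*^{12}\beta$ and $h\tau n_*$ are as small as we wish. Each step therefore divides the residual by at least $3$. The increments add up to at most
$$C\tau^{2\nu}n_*^7\beta\delta\le\tfrac12C_1\delta\tau^\nu,$$
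so the bound $\beta$ is preserved by induction.

On the strip of half-width $\sigma/2$ and for $0\le T\le T_1$, the last iterate $\mathbf u_*$ satisfies
$$|\mathbf u_*|\le\beta,\qquad |E(\mathbf r_0+\mathbf u_*)|\le3^{-n_*},\qquad |\mathbf u_*-\mathbf u_1|\le C\delta^2\tau^{3\nu}n_*^7e^{2\Lambda T_1}.\tag{13}$$

### E. Return to the lattice

Form $(y^a,z^a)$ from $\mathbf r_0+\mathbf u_*$. Then $|y^a|\le C\epsilon$ and $|\dot y^a|\le C\epsilon^2$. Let $y$ be the local $\ell^\infty$ solution of (1), and put $x=y-y^a$. We work on a time interval on which $\|x\|_{\ell^\infty}\le\epsilon$.

Fix a site $n_0$. Equation (9) determines $z$ up to a constant, which we choose so that $\pi=z-z^a$ vanishes at $n_0+\frac12$ when $t=0$. Then $|\pi_{n+1/2}(0)|\le C\epsilon^23^{-n_*}|n-n_0|$. With the weight $\varpi_n=e^{-\epsilon^3|n-n_0|}$, set
$$\mathcal H=\sum_n\varpi_n\Big(\tfrac12\pi_{n+1/2}^2+W(y_n)-W(y_n^a)-W'(y_n^a)x_n\Big).$$
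This is equivalent to $\sum_n\varpi_n(\pi_{n+1/2}^2+x_n^2)$, and $\mathcal H(0)\le C\epsilon^{-5}9^{-n_*}$.

Let $g_n=W'(y_n)-W'(y_n^a)$. Summation by parts gives
$$\dot{\mathcal H}=\sum_n(\varpi_n-\varpi_{n+1})\pi_{n+1/2}\,g_{n+1}+\sum_n\varpi_n\big(g_n-W''(y_n^a)x_n\big)\dot y_n^a+\mathcal R,$$
where
$$|\mathcal R|\le C\epsilon^43^{-n_*}\sum_n\varpi_n(|\pi_{n+1/2}|+|x_n|).$$
We have $|\varpi_n-\varpi_{n+1}|\le C\epsilon^3\varpi_n$ and $|g_n-W''(y_n^a)x_n|\le C\epsilon x_n^2$. Therefore $\dot{\mathcal H}\le C\epsilon^3\mathcal H+C\epsilon^29^{-n_*}$, and
$$x_{n_0}^2\le C\mathcal H\le C\epsilon^{-5}9^{-n_*}e^{C\tau}.$$

Here $C$ is independent of $n_0$ and $C_2$. Choosing $C_2$ large gives $\|x\|_{\ell^\infty}\le\epsilon^6$. This improves the assumed bound, so the solution continues up to $T_1$. Together with (13), it proves Theorem 1. ∎

### F. Comparison of two lattice solutions

The lower bounds below rest on the following consequence of the proof.

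**Lemma 3.** *Let $v$ be a real solution of (4) with $\|v(0)\|_\sigma\le\frac12$ and $[v]_{7\sigma/8}\le C\tau^\nu$. Let $y$ and $\tilde y$ have the data $Z_0=Z_1=Y(0)$ and $Z_0=Z_1=Y(0)+\epsilon^2v(0)$, respectively. If (7) holds with $\delta=\epsilon^2$ and $c_0$ small enough, then for $T\ge0$*
$$\tilde y_n-y_n=\epsilon^3v(\epsilon(n-t),T)+O\big(\epsilon^5\tau^{3\nu}(\tau+|\log\epsilon|)^7e^{2\Lambda T}\big).$$

*Proof.* Let $\mathbf u_1$ be the first iterate for $y$, and let $\mathbf v=(v,-qv/\mu)$. As in Lemma 2, $L\mathbf v=(0,0,v(0),v(0))+O(h\tau^\nu)$. Hence $\mathbf u_1+h\mathbf v$ satisfies (12) for the data of $\tilde y$ and can serve as its first iterate. Apply the last bound in (13) to both solutions and subtract. ∎

## IV. Localized waves on homogeneous backgrounds

The rational solution of order $j$ is a degenerate $j$-fold Darboux transform of a constant background [2,3]. Its denominator has degree $j(j+1)$ in $X$. Corollary 1 applies with $N=j$. In particular, the second- and third-order solutions used in [1] describe the lattice up to $|T|\sim\epsilon^{-1/32}$ and $|T|\sim\epsilon^{-1/40}$, respectively.

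The next result shows that the exponent in (8) must grow linearly with $N$.

**Theorem 2.** *For the rational solution of order $j\ge2$ there is $c_j>0$ such that, for all large $T$,*
$$\liminf_{\epsilon\to0}\epsilon^{-3}\operatorname{Err}(\epsilon,T)\ge c_jT^{2(j-1)/3}.$$

*Proof.* The Miura image $P=1-Y^2-iY_X$ is a decaying rational solution of $P_T+6P_X-6PP_X+P_{XXX}=0$. By [16], $P=-2\partial_X^2\log\theta$ for an Adler–Moser polynomial $\theta$ in $x=X-6T$. Then $Y_X=-i\partial_X^2\log(\theta/\bar\theta)$, so the denominator of $Y$ is $|\theta|^2$. This identifies $\theta$ as the polynomial $\theta_j$ of degree $j(j+1)/2$.

At $\zeta=1$, the Lax pair is equivalent, through $\phi=\psi_1+i\psi_2$, to
$$\phi_{XX}=P\phi,\qquad \phi_T=(2P-6)\phi_X-P_X\phi .$$
The decaying solutions of the first equation are the multiples of $\theta_{j-1}/\theta_j\sim X^{-j}$ [16]. The second equation, as $X\to\infty$, shows that the multiple is independent of $T$. Since the Lax pair is real, the decaying $\psi$ can be chosen real. By (3), $b=|\theta_{j-1}/\theta_j|^2$ then solves the adjoint of (4).

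Adler–Moser polynomials are weighted homogeneous. After the scaling $x=T^{1/3}x'$ they converge, as $T\to\infty$, to rescaled Yablonskii–Vorob'ev polynomials, whose roots are simple [17]. For large $T$, therefore,
$$\frac{\theta_{j-1}}{\theta_j}=\sum_i\frac{\rho_i}{x-x_i},\qquad \rho_i=\frac{\theta_{j-1}(x_i)}{\theta_j'(x_i)}=O(T^{(1-j)/3}).$$
Since $P$ is holomorphic in the strip, $|\operatorname{Im}x_i|\ge\sigma_0$. Hence $\int b\,dX\le CT^{-2(j-1)/3}$.

Let $v=S(T,0)\frac12$. The integral $\int bv\,dX$ is constant in time and positive at $T=0$. So $\sup_X|v|$ is at least a constant multiple of $T^{2(j-1)/3}$. Apply Lemma 3, note that $2\operatorname{Err}\ge\sup_n|\tilde y_n-y_n|$, and let $\epsilon\to0$. ∎

## V. Localized waves on traveling-periodic backgrounds

### A. Dark breathers on snoidal waves

For $\kappa=-1$, the one-fold Darboux transformation at $\zeta_1$ is
$$\hat Y=Y-\frac{4\zeta_1\psi_1\psi_2}{\psi_1^2-\psi_2^2}.$$
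Its matrix is $\zeta I+\begin{pmatrix}s_1&s_2\\-s_2&-s_1\end{pmatrix}$, with $2s_2=Y-\hat Y$ and $s_1^2=s_2^2+\zeta_1^2$.

The dark breather $Y$ of [5] is bounded. It is obtained from such a transform of $k\operatorname{sn}\xi$ by a translation through the imaginary half-period. It is therefore a one-fold transform of $k\operatorname{sn}(\xi+iK')=1/\operatorname{sn}\xi$.

This singular wave is itself a one-fold transform of $f=k\operatorname{sn}\xi$. Indeed, take $\zeta_1=i(1-k)/2$ and $\psi\in\ker M$. Then
$$\frac{\psi_1\psi_2}{\psi_1^2-\psi_2^2}=\frac{2f^2+c-4\zeta_1^2}{8\zeta_1f},\qquad\text{so that}\qquad \hat f=\frac kf .$$

The product $D$ of the two Darboux matrices is meromorphic in $X$ and solves the linear system (5). The coefficients of that system are regular and bounded, so $D$ has no real singularities. Where $|\operatorname{sn}\xi|\ge\frac12$, both factors are bounded. Every point lies within a fixed distance of this set, so (5) bounds $D$ everywhere.

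The dark breather is thus a dressing of degree $2$, and Corollary 1 holds for $|T|\le c_1\epsilon^{-1/32}$.

### B. Solitons on dnoidal waves

The algebraic soliton of [4] is a one-fold transform of $\operatorname{dn}\xi$ at $\zeta_1=(1+k')/2$. Corollary 1 holds for $|T|\le c_1\epsilon^{-1/24}$. The corollary also covers any finite number of solitons and breathers on this background.

### C. Rogue waves on cnoidal waves

The rogue wave of [4] is a dressing of degree $2$ of $k\operatorname{cn}\xi$. By Theorem 1, the lattice reproduces it, including its peak, with error $O(\epsilon^3)$ on bounded intervals of $T$. For longer times, the exponential factor in (8) is sharp.

**Theorem 3.** *For every dressing of a cnoidal wave and every $0<s<2/\Lambda$,*
$$\operatorname{Err}(\epsilon,s|\log\epsilon|)=\epsilon^{\,3-s\Lambda+o(1)}\qquad(\epsilon\to0).$$

The error therefore approaches the amplitude $\epsilon$, in the sense of exponents, as $t$ approaches $48\Lambda^{-1}\epsilon^{-3}|\log\epsilon|$.

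*Proof.* The upper bound follows from Theorem 1.

For the lower bound, note that $\Sigma$ is the preimage of $[-2,2]$ under the trace of the monodromy matrix, a nonconstant entire function. It therefore has no isolated points. So we can choose $\zeta\in\Sigma$ with $\lambda=2|\operatorname{Re}\zeta\sqrt R|$ arbitrarily close to $\Lambda$, and with
$$R\det D\ne0,\qquad \zeta^2\neq\langle f^2\rangle ,$$
where $\langle\cdot\rangle$ is the mean over a period.

The eigenvectors of $M$ give Floquet solutions with unimodular multipliers. Applying $D$ to the one that grows in time gives a solution $\psi$ with $|\psi|^2\asymp e^{\lambda T}$, uniformly on the strip.

From (3) and $b^2-a^2=4\psi_1^2\psi_2^2$ we obtain
$$4(\zeta^2-Y^2)b^2=a_X(2\zeta b-4Y\psi_1\psi_2)-4Y^2a^2 .$$
Since $|\psi|^2\le|a|+|b|$, this implies
$$|\zeta^2-Y^2|\,|\psi|^2\le C(|a|+|a_X|).$$
By (6), $Y^2$ has spatial mean $\langle f^2\rangle$. Thus $\sup_X|\zeta^2-Y^2|\ge|\zeta^2-\langle f^2\rangle|>0$.

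We also have $|a_{XX}|\le Ce^{\lambda T}$ and Landau's inequality $\sup|a_X|^2\le C\sup|a|\,\sup|a_{XX}|$. Together these give $\sup_X|a|\ge C^{-1}e^{\lambda T}$. Because $|a_X|\le Ce^{\lambda T}$, a bound of the same form holds on any grid of small spacing $\epsilon$.

Apply Lemma 3 to small fixed multiples of the real and imaginary parts of $a$. This yields
$$\operatorname{Err}(\epsilon,s|\log\epsilon|)\ge C^{-1}\epsilon^{3-s\lambda}-\epsilon^{5-2s\Lambda-o(1)}.$$
The first term dominates when $s(2\Lambda-\lambda)<2$, which holds for $\lambda$ close to $\Lambda$. Letting $\lambda\uparrow\Lambda$ completes the proof. ∎

## VI. Conclusions and future challenges

All the patterns of [1] occur in the infinite β-FPUT lattice, with relative error $O(\epsilon^2)$ on the mKdV time scale. Beyond that scale, the background decides the outcome. On the stable backgrounds the approximation lasts longer by a power of $1/\epsilon$. On the cnoidal background the worst-case error grows at exactly the linear instability rate.

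Three questions remain open. The exponent $1/(8N+16)$ is surely not optimal. The lower bounds concern the worst admissible data, and we have not shown that the particular initialization of [1] attains them. Finally, the iteration needs analytic data, and it would be useful to replace this assumption by finite smoothness.

## Appendix A: Proof of Lemma 1

Write $s=T-T'$ and $\tau=1+|s|$. The variable $X$ lies in the strip, and $X'$ is real unless stated otherwise.

**1. Floquet projections.** Let $\Phi(X,T;X',T';\zeta)$ be the propagator of the Lax pair of $Y$. It is entire in $\zeta$.

For $\zeta\notin\Sigma$, the two Floquet solutions of the background decay at opposite ends, at a rate $\gamma(\zeta)>0$. They are eigenvectors of $M$ with eigenvalues $\pm m$, where $m^2=R$ and $+m$ belongs to the solution that decays as $X\to+\infty$. We have $m\neq0$, because $M\equiv0$ only when $f=1$ and $\zeta=0\in\Sigma$. Set
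$$\Pi=\tfrac12D(I+M/m)D^{-1},\qquad G=\Phi\,\Pi(X',T'),\qquad G^*=\Phi-G .$$
These are meromorphic off $\Sigma$, with poles only at zeros of $\det D$.

At fixed $\xi$, the background solutions evolve by the factors $e^{\pm\zeta ms}$. Reducing $\xi-\xi'$ modulo the period gives, for bounded $\zeta$,
$$|G|\le\frac{Ce^{\chi}}{|R|^{1/2}|\det D|},\qquad |G^*|\le\frac{Ce^{-\chi}}{|R|^{1/2}|\det D|},\tag{A1}$$
where $\chi=-\gamma\operatorname{Re}(\xi-\xi')+s\operatorname{Re}(\zeta m)$.

Define the quadratic form
$$Q(G)=G_{11}^2+\kappa G_{12}^2-\kappa G_{21}^2-G_{22}^2,$$
and put $H=Q(G)$. Conjugation by $J=\begin{pmatrix}0&1\\-\kappa&0\end{pmatrix}$ takes the Lax pair at $\zeta$ to that at $-\zeta$, preserves decay, and changes the sign of $Q$. Hence $G(-\zeta)=JG(\zeta)J^{-1}$, and $H$ is odd in $\zeta$.

**2. Large $\zeta$.** Take $\rho$ large. For $|\zeta|\ge\rho-1$, the branch $m_\infty\sim-4\zeta^2$ of $\sqrt R$ is holomorphic and even. Its eigenvector is $(1,\varrho)^\top$, where
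$$\varrho=\frac{\kappa(4\zeta f-2f')}{m_\infty-4\zeta^2-2\kappa f^2+c}=O(\zeta^{-1}).$$
The corresponding solution satisfies $\partial_X\psi_1=(\zeta+f\varrho)\psi_1$. Put
$$p=\zeta+\langle f\varrho\rangle,\qquad \omega=\zeta m_\infty-cp .$$
The term containing $ff'$ has mean zero. So $p$ and $\omega$ are odd Laurent series with real coefficients, and
$$p=\zeta+O(\zeta^{-1}),\qquad \operatorname{Re}p=\big(1+O(|\zeta|^{-2})\big)\operatorname{Re}\zeta,\qquad |\operatorname{Re}\omega|\le C|\zeta|^2|\operatorname{Re}\zeta|.\tag{A2}$$
In particular, $\Sigma$ coincides with the imaginary axis in this region.

Using $m_\infty$ in place of $m$ in Step 1 gives
$$G_\infty=e^{p(X-X')+\omega s}\,\alpha(X,T)\,\tilde\alpha(X',T')^\top .$$
The vectors $\alpha$ and $\tilde\alpha$ are holomorphic in the strip and in $1/\zeta$. Both equal $(1,0)^\top+O(\zeta^{-1})$ uniformly. Thus
$$H_\infty:=Q(G_\infty)=e^{2p(X-X')+2\omega s}\,(\alpha_1^2-\kappa\alpha_2^2)(X,T)\,(\tilde\alpha_1^2+\kappa\tilde\alpha_2^2)(X',T').\tag{A3}$$
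By (3), $H_\infty$ solves (4) in the variables $(X,T)$.

We have $G_\infty=G$ for $\operatorname{Re}\zeta<0$ and $G_\infty=G^*$ for $\operatorname{Re}\zeta>0$. Therefore $\Phi=G_\infty(\zeta)+JG_\infty(-\zeta)J^{-1}$. When we apply $Q$, the exponentials cancel in the cross term, and
$$Q(\Phi)=H_\infty(\zeta)-H_\infty(-\zeta)+O(\zeta^{-2}).$$
Since $Q(\Phi)$ is entire, integration over a large circle gives
$$\oint_{|\zeta|=\rho}H_\infty\,d\zeta=0.\tag{A4}$$

**3. The low-frequency kernel.** Let $\mathcal I$ be the integral of $H_\infty$ over the left semicircle from $-i\rho$ to $i\rho$. Since $H$ is odd, $\mathcal I=-\frac12\oint_{|\zeta|=\rho}H\,d\zeta$. With $\lambda=\tau+|X-X'|$, we claim that
$$|\mathcal I|\le C\lambda^{8N+6}e^{\Lambda|s|}.\tag{A5}$$

Put $\eta=\eta_0\lambda^{-2}$, with $\eta_0$ small and fixed. Choose a smooth cutoff $\vartheta$ that vanishes within distance $\eta$ of $\Sigma$, equals $1$ beyond distance $3\eta$, and satisfies $|\nabla\vartheta|\le C/\eta$. By (A2), $\oint(1-\vartheta)H\,d\zeta$ is bounded. Stokes' formula gives
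$$\oint\vartheta H\,d\zeta=2i\iint_{|\zeta|<\rho}H\,\bar\partial\vartheta\,d^2\zeta+2\pi i\sum_{\zeta_0\notin\Sigma}\operatorname{Res}_{\zeta_0}H .$$

Consider the support of $\bar\partial\vartheta$. The Floquet multipliers and $\zeta m$ solve quadratic equations with entire coefficients. Hence, on this set,
$$\gamma\le C\eta^{1/2},\qquad |\operatorname{Re}\zeta m|\le\tfrac12\Lambda+C\eta^{1/2}.$$
The roots of $R$ are at most double, and $\det D$ has degree $2N$. So $|R|^{-1}\le C\eta^{-2}$ and $|\det D|^{-2}\le C\eta^{-4N}$ there. By (A1), the area integral is $O(\eta^{-4N-3}e^{\Lambda|s|})$.

Compute each residue on a circle of radius comparable to $1/\lambda$. On this circle $\chi=\chi(\zeta_0)+O(1)$. If $\chi(\zeta_0)\le0$, then (A1) bounds the residue by $C\lambda^{4N}$. If $\chi(\zeta_0)>0$, we use the fact that $Q(G+G^*)$ is entire:
$$\operatorname{Res}Q(G)=-\operatorname{Res}Q(G^*)-2\operatorname{Res}Q(G,G^*),$$
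where $Q(\cdot,\cdot)$ is the associated bilinear form. By (A1), both terms are again $O(\lambda^{4N})$. This proves (A5).

**4. Localized data.** Normalize $\|g\|_\sigma=1$. Write $g=\int_{\mathbb R}g_z\,dz$, where $g_z(X')=\pi^{-1/2}e^{-(X'-z)^2}g(X')$. Let $\Gamma$ be the imaginary axis, oriented upward, with the segment $[-i\rho,i\rho]$ replaced by the left semicircle. Define
$$v_z(X,T)=\frac1{\pi i}\int_\Gamma\int_{\mathbb R}H_\infty\,g_z(X')\,dX'\,d\zeta .$$
In (A3), shift $X'$ to the line $\operatorname{Im}X'=-\sigma\operatorname{sign}\operatorname{Im}p$, approached from inside the strip. Let $x=\operatorname{Re}X-z$. For $|\operatorname{Im}X|<\sigma-d$ and $|\operatorname{Re}\zeta|\le\rho$, we obtain
$$\Big|\int H_\infty g_z\,dX'\Big|\le C\exp\big(2x\operatorname{Re}p+2s\operatorname{Re}\omega-2d|\operatorname{Im}\zeta|\big).\tag{A6}$$
Hence $v_z$ is well defined and solves (4).

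To check the initial condition, let $s=0$ and $X$ be real, and truncate $\Gamma$ at $\pm in$. For $X>X'$, deform the contour to the left semicircle of radius $n$. For $X<X'$, use (A4) and deform it to the right semicircle. On these arcs,
$$|H_\infty-e^{2\zeta(X-X')}|\le Cn^{-1}e^{C|X-X'|}e^{-2|\operatorname{Re}\zeta||X-X'|}.$$
The integral of this difference is at most $Ce^{C|X-X'|}$, and it tends to zero for $X\ne X'$. By dominated convergence, only the Dirichlet kernel $\sin(2n(X-X'))/(\pi(X-X'))$ contributes in the limit. Thus $v_z(\cdot,T')=g_z$.

**5. Summation over $z$.** Let $C_3$ be a large constant.

For $|x|\le C_3\tau$, use (A6) on the vertical parts of $\Gamma$ and (A5) on the semicircle. This gives
$$|v_z|\le C\big(d^{-1}+\tau^{8N+6}e^{\Lambda|s|}\big).$$

For $x>C_3\tau$, move the vertical parts to the curves $\zeta=iy-c_2d/(\tau|y|)$, with $c_2$ small, and shorten the semicircle to meet them. By (A2), the bound (A6) is at most
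$$Ce^{-d|y|}e^{-c_2dx/(\tau|y|)}\ \text{ on the two curves},\qquad Ce^{-c_2dx/(2\tau\rho)}\ \text{ on the arc}.$$
Integrating in $y$ and then in $x$ gives $C\tau d^{-3}$. For $x<-C_3\tau$, use (A4) and the mirror image of this contour.

Consequently $S(T,T')g=\int v_z\,dz$ converges locally uniformly, is continuous in $(X,T,T')$, solves (4), and obeys the stated bound. Replacing $v$ by $\frac12\big(v(X)+\overline{v(\bar X)}\big)$ makes it real for real data.

For $v_T=v_{XXX}$, take $H_\infty=e^{2\zeta(X-X')+8\zeta^3s}$. This function is entire, so the semicircle can be moved to the imaginary axis and $|\mathcal I|\le C$. Steps 4 and 5 then give the bound $C\tau d^{-3}$. ∎
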